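# Exact phase-space solution for the kinetic decoupling of coannihilating dark matter and its small-scale cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** In several dark matter models, including Wino dark matter, kinetic equilibrium is maintained by conversions into a slightly heavier partner rather than by elastic scattering. We solve the coupled non-relativistic Boltzmann equations of such systems exactly, both for the background and for linear density perturbations. The solution holds for any number of species, any thermalization rates and any expansion history, and it includes non-thermal injection and annihilation. We then show that self-gravity around matter–radiation equality acts on the free-streaming solution as an average with a known probability density, up to an error that we bound explicitly. For the Wino we obtain the matter transfer function in closed form, in terms of one Gamma function of complex argument. It describes acoustic overshoot, acoustic damping and free streaming together, has no fitted constants, and is accurate through first order in two parameters of size 1/15. With the same inputs as the existing calculation, the free-streaming wavenumber is about 17% larger and the corresponding mass is smaller by a factor of about 1.6.

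## I. Introduction

The mass of the smallest dark matter (DM) halos is one of the few links between the microscopic interactions of DM and its distribution today. For weakly interacting massive particles it is set at kinetic decoupling, when momentum exchange with the plasma stops, and by the free streaming that follows [1–4]. For a single species scattering elastically the theory is well developed. The collision term is a Fokker–Planck operator, and the background distribution remains Maxwellian. The perturbations were computed from the full moment hierarchy by Bertschinger [3] and reduced to quadratures by Inman and Kohri [5].

The picture changes when the DM particle has nearly degenerate, coannihilating partners [6]. The standard example is the Wino, which is also the typical candidate for non-thermal production in moduli decays [7]. Its elastic scattering is very weak, and it exchanges momentum with the plasma by turning briefly into a chargino. Arcadi and Ullio [8] formulated kinetic decoupling for this system. They assumed that the chargino is in kinetic equilibrium and derived an equation for the neutralino temperature. This determines one moment of the background distribution, while the cutoff depends on the whole distribution and on its perturbations.

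Later work has treated the energy loss of relativistic Winos [9], the effect of slow conversions on the relic density [10], and inelastic decoupling at the level of fluid or moment equations [11]. The closest calculation of the cutoff is that of Ando, Kamada, Sekiguchi and Takahashi [12]. They integrated cold-fluid equations for the Wino and found acoustic peaks that exceed the cold dark matter (CDM) spectrum, an effect of sudden decoupling explained in Ref. [13]. They included free streaming through a Gaussian factor with constants calibrated on Bino DM in Ref. [3], and noted that fixing these constants requires the full Boltzmann hierarchy.

In this paper we solve that hierarchy, without truncating it and without assuming kinetic equilibrium for any species. The starting point is that a diffusion whose drag switches at random times is Gaussian once the switching times are specified. This is a known property of Markov-modulated Ornstein–Uhlenbeck processes [14]. We combine it with the method of characteristics that Ref. [5] applied to one species. The main results are the exact solution (5), the bound (13) on the effect of self-gravity, and the Wino transfer function (20). All results are analytic, and the numbers quoted are direct evaluations of these formulas.

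In Section II we set up and solve the general system. Section III treats short-lived partners and non-thermal production. Section IV follows the perturbations through matter–radiation equality, and Section V specializes to the Wino. An error estimate is deferred to the Appendix.

## II. The general framework and its exact solution

We consider species $\chi_i$ with a common mass $m$, up to splittings of order $\Delta\ll m$, in a plasma of temperature $T\ll m$. We make three assumptions.

1. Elastic scattering is described by a Fokker–Planck operator with drag $\gamma_i$.
2. A conversion $\chi_i\to\chi_j$ preserves the momentum and has a momentum-independent rate $\lambda_{ij}$. This is the leading order in $T/m$ and $\Delta^2/mT$ [8,12].
3. Annihilation is S-wave, and injected particles enter with the local Maxwellian distribution. The latter is appropriate for charginos from moduli decays, which lose their energy quickly [8,9].

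We use the metric $ds^2=a^2[-(1+2\psi)d\tau^2+(1-2\phi)d\mathbf x^2]$ and the time variable $d\xi=d\tau/a$. Let $m\mathbf w$ be the canonical momentum. To first order in the perturbations, and to leading order in $T/m$, the Boltzmann equations are

$$
\begin{aligned}
\partial_\xi f_i+\mathbf w\cdot\nabla f_i-a^2\nabla\psi\cdot\partial_{\mathbf w}f_i={}&\gamma_i\,\partial_{\mathbf w}\cdot\big[(\mathbf w-\mathbf U)f_i+b\,\partial_{\mathbf w}f_i\big]\\
&+\sum_j\lambda_{ji}f_j-\Lambda_if_i+J_i\,M_b(\mathbf w-\mathbf U).
\end{aligned}\tag{1}
$$

Here $\mathbf U/a$ is the plasma velocity, $b=a^2T(1-2\phi)/m$, and $M_V(\mathbf w)=(2\pi V)^{-3/2}e^{-w^2/2V}$. The injection rate is $J_i$. The total loss rate is $\Lambda_i=A_i+\sum_j\lambda_{ij}$, with $A_i$ the annihilation rate. Rates are per unit $\xi$, so they equal the proper rates multiplied by $a^2(1+\psi)$.

The number per coordinate volume is $N=\sum_i\int d^3w\,f_i$, and its contrast is $D=\delta_\chi-3\phi$. Particles present at the initial time are taken to be in local kinetic equilibrium and are included as a delta function in $J_i$. From now on, rates and $b$ denote background values, $\delta$ marks their perturbations in a mode $e^{i\mathbf k\cdot\mathbf x}$, and $\vartheta=i\mathbf k\cdot\mathbf U$.

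We iterate Eq. (1) in the gain term $\sum_j\lambda_{ji}f_j$. For bounded rates on a finite interval the series converges, because the term with $r$ conversions is suppressed by $1/r!$. Each term is a *history*, specified by a birth time $\xi_b$, an initial species, and a list of conversions before the final time $\xi$. Its background weight is

$$
J\,d\xi_b\;\prod_{\rm conv}\big(\lambda_{ij}\,d\xi_{\rm conv}\big)\;\exp\Big[-\int_{\xi_b}^{\xi}\Lambda\,d\xi'\Big].\tag{2}
$$

Here $J$ and $\Lambda$, and $\gamma$ below, refer to the species occupied at each time. The weights sum to $\bar N(\xi)$, which is fixed, together with $A_i$, by the usual number density equations. We write $\langle\cdots\rangle$ for the normalized average over histories.

Along one history the distribution obeys a single Fokker–Planck equation. This maps Maxwellians into Maxwellians, so the background is exactly

$$
\sum_i\bar f_i=\bar N\,\langle M_{V(\xi)}\rangle,\qquad \frac{dV}{d\xi'}=2\gamma\,(b-V),\qquad V(\xi_b)=b(\xi_b).\tag{3}
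$$

For the perturbations we need the contribution to the final density of a disturbance $\delta f$ created at time $\xi'$. It equals $\int d^3w\,\mathcal U\,\delta f$, where $\mathcal U$ solves the adjoint equation

$$
\partial_{\xi'}\mathcal U-i\mathbf k\cdot\mathbf w\,\mathcal U-\gamma\,\mathbf w\cdot\partial_{\mathbf w}\mathcal U+\gamma b\,\partial_{\mathbf w}^2\mathcal U=0,\qquad \mathcal U(\xi)=1 .
$$

Substitution shows that $\mathcal U=\exp(-iG\,\mathbf k\cdot\mathbf w-k^2Q)$, with $dG/d\xi'=\gamma G-1$ and $dQ/d\xi'=-\gamma bG^2$. Together with Eq. (3), these equations give $d(Q+VG^2/2)/d\xi'=-VG$. Therefore

$$
G(\xi')=\int_{\xi'}^{\xi}d\xi''\,e^{-\int_{\xi'}^{\xi''}\gamma},\qquad
E(\xi')\equiv\int d^3w\,\mathcal U M_V=\exp\Big[-k^2\!\int_{\xi'}^{\xi}VG\,d\xi''\Big].\tag{4}
$$

Integration by parts shows that a disturbance $\partial_{\mathbf w}M_V$ contributes $iG\mathbf kE$, and that $\partial^2_{\mathbf w}M_V$ contributes $-k^2G^2E$.

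Linearizing Eq. (1) produces three kinds of disturbance. The force and the Fokker–Planck term, after using $\mathbf wM_V=-V\partial_{\mathbf w}M_V$, give the continuous source

$$
(ia^2\mathbf k\psi-\gamma\mathbf U)\cdot\partial_{\mathbf w}M_V+\big[\gamma\,\delta b+(b-V)\,\delta\gamma\big]\partial_{\mathbf w}^2M_V .
$$

The Maxwellian at birth is perturbed by $-\mathbf U\cdot\partial_{\mathbf w}M_b+\tfrac12\delta b\,\partial_{\mathbf w}^2M_b$. Finally, the perturbation of each factor in Eq. (2) multiplies $M_V$ at the time when that factor acts. Adding the three contributions gives

$$
\boxed{\begin{aligned}
D(\xi)=\Big\langle\;&\Big[\frac{\delta J}{J}-G\vartheta-\frac{k^2G^2}{2}\delta b\Big]E\,\Big|_{\xi_b}+\sum_{\rm conv}\frac{\delta\lambda_{ij}}{\lambda_{ij}}\,E\\
&-\int_{\xi_b}^{\xi}d\xi'\,E\,\Big[\delta\Lambda+G\,(a^2k^2\psi+\gamma\vartheta)+k^2G^2\big(\gamma\,\delta b+(b-V)\,\delta\gamma\big)\Big]\Big\rangle .
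\end{aligned}}\tag{5}
$$

No approximation beyond Eq. (1) has been made. Keeping only the histories that end in species $i$ gives $\delta N_i/\bar N$. The DM perturbations appear on the right-hand side only through their own gravity and through $\delta A_i$. When these two effects are negligible, as in the decoupling of a thermal relic, Eq. (5) is explicit. Otherwise it is a closed integral equation for the densities alone. For one species without injection or annihilation there is a single history, and Eq. (5) reduces to the solution of Ref. [5].

## III. Short-lived partners and non-thermal production

In most models the partners of the DM particle $\chi_0$ are rare and live much less than a Hubble time. An excursion out of $\chi_0$ is then instantaneous on cosmological time scales, but it need not thermalize the particle.

The $p$-th derivatives of $M_b$ are eigenfunctions of the Fokker–Planck operator, with eigenvalue $-p\gamma$. An excursion that starts in $\chi_j$ therefore multiplies these modes, on average, by $r_j=\langle e^{-p\int\gamma}\rangle$. Conditioning on the first conversion gives a linear system for the $r_j$, and hence the relaxation rate of mode $p$:

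$$
\Big(p\gamma_j+\sum_l\lambda_{jl}\Big)r_j=\lambda_{j0}+\sum_{l\ne0}\lambda_{jl}\,r_l,\qquad
\lambda^{(p)}=p\gamma_0+\sum_{j\neq0}\lambda_{0j}(1-r_j).\tag{6}
$$

Consider one partner with drag $\gamma$, and set $\gamma_0=0$, $\lambda_{01}=\lambda$ and $\lambda_{10}=\mu$. Then

$$
\lambda^{(p)}=\lambda\,\frac{p\gamma}{\mu+p\gamma}.\tag{7}
$$

The bulk velocity relaxes at the rate $\lambda^{(1)}$ and the temperature at the rate $\lambda^{(2)}$. Their ratio goes from 1 for $\gamma\gg\mu$ to 2 for $\gamma\ll\mu$. A temperature equation alone therefore does not determine when DM leaves the acoustic oscillations. In the second regime, neglecting the recoil in conversions also requires $\Delta^2/mT\ll\gamma/\mu$.

References [8,12] correspond to the limit $\gamma/\mu\to\infty$. For a 3 TeV Wino at $T\simeq10$ MeV the proper drag is of order $\alpha^2T^2/m\sim10^{-12}$ GeV, and the chargino width is about $3\times10^{-15}$ GeV. Equation (7) shows that this limit is then accurate at the level of $10^{-3}$, and we adopt it for the Wino.

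In this limit each excursion redraws the velocity from the local Maxwellian. The right-hand side of Eq. (1) takes the relaxation form [15]

$$
(\lambda N+J)\,M_b(\mathbf w-\mathbf U)-(\lambda+A)f .
$$

Integrating it, and using $d\bar N/d\xi=J-A\bar N$, we find

$$
\bar f=\bar N\int dP(\xi')\,M_{b(\xi')},\qquad P(\xi')=\frac{\bar N(\xi')}{\bar N(\xi)}\exp\Big[-\int_{\xi'}^{\xi}(\lambda+A)\Big].\tag{8}
$$

Here $P(\xi')$ is the fraction of particles that were last thermalized before $\xi'$. The variance $\bar V=\int b\,dP=a^2T_\chi/m$ obeys $d\bar V/d\xi=(\lambda+J/\bar N)(b-\bar V)$. This is the temperature equation of Ref. [8] for short-lived charginos, and Eq. (8) supplies the full distribution behind it.

After decoupling, a density wave imprinted uniformly on all particles is damped over an interval $\ell$ of $\xi$ by the factor $\Phi(k\ell)$, where

$$
\Phi(q)=\int dP\,e^{-q^2b/2}\;\ge\; e^{-q^2\bar V/2}.\tag{9}
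$$

The inequality is Jensen's, and it holds for the general mixture (3) as well. A Maxwellian at the correct temperature thus never underestimates this damping.

The difference can be large for low reheating temperatures. Suppose that annihilation is negligible and that conversions stop at a temperature $T_1$ above $T_{\rm RH}$. During modulus domination $\bar N\propto a^{3/2}$ and $T\propto a^{-3/8}$ [8]. Hence $b\propto a^{13/8}$ and $P\propto b^{12/13}$. For $2/q^2$ well inside this range of $b$, Eq. (9) gives

$$
\Phi(q)\simeq\Gamma(25/13)\,P\big|_{b=2/q^2}\;\propto\;q^{-24/13}.\tag{10}
$$

The Gaussian is thus replaced by a power law over a factor of order $(T_1/T_{\rm RH})^{13/6}$ in wavenumber. For the Wino, the nucleosynthesis bound on $T_{\rm RH}$ restricts this window to less than a decade. The full transfer function in this case also depends on the modulus and plasma perturbations, which enter through Eq. (5).

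## IV. Impact of self-gravity on the cutoff

We now follow modes that entered the horizon long before matter–radiation equality. As usual for these modes [16], we neglect the gravity of DM during decoupling, the radiation perturbations near equality, and baryon clustering.

Let $F(\xi)$ be Eq. (5) evaluated with the potential of the radiation alone. After decoupling, $G=\xi-\xi'$ and $\langle E\rangle=\Phi$. Adding the DM potential then gives Gilbert's equation [17],

$$
D=F+KWD,\qquad K(\xi,\xi')=\ell\,\Phi(k\ell),\qquad \ell=\xi-\xi' .\tag{11}
$$

Here $K$ acts by integration over $\xi'<\xi$, and $W=4\pi G_Na^4\rho_\chi$. This equation is normally integrated numerically [18], or approximated by multiplying its cold solution by a Gaussian [5]. We show that its growing mode can be obtained with a controlled error.

We normalize $a=\tau$ in the radiation era, so that $\xi=\ln\tau$ there. With $y=a/a_{\rm eq}$ and $f_c=\Omega_\chi/\Omega_m$,

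$$
W=\tfrac32f_c\,y,\qquad \xi_\infty-\xi=\ln\frac{\sqrt{1+y}+1}{\sqrt{1+y}-1}.
$$

The cold kernel is $K_0=\ell$, and it leads to the Mészáros equation $d^2D/d\xi^2=WD$. Its solutions are the Legendre functions $D_+=P_\nu(\sqrt{1+y})$ and $D_-=2Q_\nu(\sqrt{1+y})$, with $\nu(\nu+1)=6f_c$. At early times $D_+\to1$ and $D_-\to\xi_*-\xi$, where

$$
\xi_*=\xi_\infty-2H_\nu,\qquad H_\nu=\sum_{l\ge1}\Big(\frac1l-\frac1{l+\nu}\Big).\tag{12}
$$

Define $\rho=WD_-=d^2D_-/d\xi^2$, which is positive. Integrating by parts gives $\int\rho\,d\xi=1$ and $\int\xi\rho\,d\xi=\xi_*$. Thus $\rho$ is a probability density with mean $\xi_*$.

Write the solution of Eq. (11) as $D=F+RWF$, with $R=K+KWK+\cdots$. In the cold case

$$
R_0(\xi,\xi')=D_+(\xi)D_-(\xi')-D_-(\xi)D_+(\xi'),
$$

so that $(F+R_0WF)/D_+\to\int\rho F\,d\xi$ at late times.

To compare $R$ with $R_0$, note that Eq. (9) implies $0\le K\le K_0$ and

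$$
K_0-K\le \tfrac12k^2\bar V\ell^3=3k^2\bar V\,K_0K_0 .
$$

All the kernels are positive, so $0\le R\le R_0$. The resolvent identity then gives

$$
0\le R_0-R=(1+R_0W)(K_0-K)(1+WR)\le3k^2\bar V\,R_0R_0 .
$$

We apply this to the function $W$, for which $R_0W=D_+-1$. Since $f_c\le1$, we have $d^2W/d\xi^2=W(1+3y/2)\ge W(1+W)$. Hence $1+W$ is a supersolution of the cold equation, and $D_+-1\le W$. It follows that $R_0R_0W\le R_0W\le D_+$. At late times we therefore have

$$
\boxed{\;\Big|\frac{D}{D_+}-\int\rho\,F\,d\xi\Big|\le3k^2\bar V\,\sup|F|\;}\tag{13}
$$

The same identity shows that, to first order in $k^2\bar V$, the total weight missing from $\rho$ is $3k^2\bar Vc$, where $c=\int D_-(D_+-1)\,d\xi\le1$.

Near the cutoff $k^2\bar V\sim L^{-2}$, where $L=\xi_*-\xi_1\gg1$ and $\xi_1$ is the decoupling time. The function $F$ varies on the scale $L$, whereas $\rho$ has a width of order one and an exponential tail. The growing-mode amplitude is therefore $F(\xi_*)$, up to $O(L^{-2})\sup|F|$. In other words, free streaming should be evaluated over the interval

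$$
L=\ln\frac{4a_{\rm eq}}{a_1}-2H_\nu .\tag{14}
$$

The constant in Eq. (14) is the one that appears in the amplitude of CDM perturbations [16]. Equation (13) shows that it also fixes the damping exponent, for any mixture (3), including the Maxwellian left by elastic decoupling. For $f_c=0.84$ we have $\nu=1.8$ and $2H_\nu=2.84$. Integrating the streaming length to $\xi_\infty$ overestimates $L$ by 2.8, and using $\ln(\tau_{\rm eq}/\tau_1)$ overestimates it by 1.3.

The term of order $L^{-2}$ can also be given. For $F\propto\ell\,e^{-\kappa\ell^2/L^2}$, with $\ell=\xi-\xi_1$ and $\kappa=k^2\bar VL^2/2$, we expand $F$ to second order around $\xi_*$ and subtract the missing weight. This multiplies $F(\xi_*)$ by

$$
1+\frac{\kappa}{L^2}\big[\sigma^2(2\kappa-3)-6c\big],\tag{15}
$$

where $\sigma^2=2\int[D_--\max(\xi_*-\xi,0)]\,d\xi$ is the variance of $\rho$. For $f_c=1$ one has $D_+=1+W$ and $D_-=D_+\,(\xi_\infty-\xi)-3\sqrt{1+y}$, which give $c=1$ and $\sigma^2=3$.

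## V. Kinetic decoupling and the transfer function of Wino dark matter

We consider Winos whose number is fixed before kinetic decoupling, which occurs in the radiation era. This covers thermal relics, as well as non-thermal ones with $T_{\rm RH}$ well above 10 MeV, for modes still outside the horizon at reheating.

Inverse chargino decay dominates the conversions [12], with a proper rate proportional to $e^{-x}$, where $x=\Delta/T\propto\tau$. The rate per unit $\xi$ and the optical depth are

$$
\lambda=\mathcal C\,x^2e^{-x},\qquad s=\int_\xi^\infty\lambda\,d\xi'=\mathcal C\,(1+x)\,e^{-x}.\tag{16}
$$

A subscript 1 denotes the time at which $s=1$. We define $n=\lambda_1=x_1^2/(1+x_1)$.

We sort the histories in Eq. (5) by the time $\xi'$ of their last excursion. Its probability density is $g=\lambda(\xi')\exp(-\int_{\xi'}^\xi\lambda)$, the analogue of the visibility function at recombination. The earlier part of each history sums to $F(\xi')$, and we obtain

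$$
F(\xi)=\int d\xi'\,g\,\Big\{e^{-\kappa'}\Big[F+\frac{\delta\lambda}{\lambda}-\ell\vartheta-\kappa'\frac{\delta b}{b}\Big]_{\xi'}-\int_{\xi'}^{\xi}d\xi''\,e^{-\kappa''}\big[(\xi-\xi'')\,a^2k^2\psi+\delta\lambda\big]_{\xi''}\Big\}.\tag{17}
$$

Here $\ell=\xi-\xi'$, $\kappa'=k^2b(\xi')\ell^2/2$ and $\kappa''=k^2b(\xi')(\xi-\xi'')^2/2$. The same equation follows by integrating the relaxation form of Section III along free trajectories.

For the plasma we use the adiabatic mode of a perfect radiation fluid [3,13]. We set $X=k\tau/\sqrt3$ and normalize the primordial potential to $\phi_0=-1/9$. With $D_r=3(\delta T/T-\phi)$, the solution is

$$
D_r=j-\tfrac12\cos X,\qquad \vartheta=j-h,\qquad a^2k^2\psi=\frac{dj}{d\xi},\qquad
j=\frac{\sin X}{X},\qquad h=\cos X+\tfrac12X\sin X .\tag{18}
$$

In these units CDM has $F\to\ln X+\gamma_E-\tfrac12$. Its growing-mode amplitude is therefore

$$
L_k=L+\ln X_1+\gamma_E-\tfrac12 .
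$$

We now expand in $1/x_1$ and $1/L$, with $L\gg\ln x_1$. We keep bounded the two combinations

$$
\omega=\frac{X_1}{x_1},\qquad \eta=\frac{\kappa_1}{\omega^2},\qquad\text{where}\quad \kappa_1=\frac{k^2\tau_1^2T_1L^2}{2m}.
$$

This regime contains both the acoustic peaks and the onset of the cutoff. The parameter $\eta$ is independent of $k$, and is about 0.3 for the thermal Wino.

Integrating the gravitational term of Eq. (17) by parts turns it into

$$
\ell\,e^{-\kappa'}j(\xi')-\int_{\xi'}^{\xi}(1-2\kappa'')\,e^{-\kappa''}j\,d\xi'' .
$$

The first piece combines with $-\ell\vartheta$ to give $\ell h$. We also have $D_r-\int_{\xi'}^\infty j\,d\xi''={\rm Ci}(X)-\tfrac12\cos X$, where Ci is the cosine integral. The Appendix bounds all the remaining terms, with the result that at late times

$$
F(\xi)=\int_0^\infty ds\,e^{-s}\,e^{-\kappa'}\Big[\ell\,h(X)-\tfrac12\cos X+{\rm Ci}(X)\Big]+O(\omega^2+x_1^{-2}).\tag{19}
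$$

The integrand is evaluated at the time with optical depth $s$. The remainder is of relative order $1/(x_1L)$ compared with the envelope $L(1+X_1)$ of the leading term.

To perform the integral at $\xi=\xi_*$, let $\zeta=-\ln s$. Equation (16) gives $x=x_1(1+\zeta/n)+O(\zeta^2/x_1^2)$. Both $X$ and $b$ are proportional to $x$, and $\ell=L+O(\zeta/x_1)$. Writing $h={\rm Re}[(1-iX/2)e^{iX}]$, we have through first order

$$
\ell\,e^{-\kappa'}\Big(1-\frac{iX}2\Big)e^{iX}=L\,e^{-\kappa_1}\Big(1-\frac{iX_1}2\Big)e^{iX_1}\,e^{-z\zeta},
$$

with $z$ given below. Since $e^{-z\zeta}=s^z$, the integral is Euler's Gamma function. The neglected terms are integrable, because the distribution of $\zeta$ has exponentially small tails. To the same accuracy, the term $-\tfrac12\cos X$ acquires the same factor, and ${\rm Ci}(X)$ can be evaluated at $X_1$.

Using Section IV, we obtain the ratio of the Wino and CDM density contrasts in the matter era:

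$$
\boxed{\begin{aligned}
\mathcal T(k)&=\frac{e^{-\kappa_1}}{L_k}\Big\{{\rm Re}\Big[\Big(L-\frac12-\frac{iLX_1}{2}\Big)e^{iX_1}\,\Gamma(1+z)\Big]+{\rm Ci}(X_1)\Big\},\\
z&=\frac1n\Big[\kappa_1-iX_1+\frac{iX_1}{2-iX_1}\Big].
\end{aligned}}\tag{20}
$$

The error, relative to the envelope $L(1+X_1)/L_k$, is of second order in $1/x_1$ and $1/L$. The $L^{-2}$ part of it has a sizable coefficient and is given by Eq. (15). In the exponentially damped tail, $\omega\gg1$, one should return to Eq. (17).

Two limits provide checks. For $X_1\ll1$ we have $z\to0$ and ${\rm Ci}(X_1)\to\gamma_E+\ln X_1$, so that $\mathcal T\to1$. For $\kappa_1=0$, $X_1\gg n$ and $L_k\simeq L$, Stirling's formula applied to Eq. (20) gives the envelope

$$
\mathcal T^2\simeq\frac{4\pi}{n}\Big(\frac{X_1}{2}\Big)^3e^{-\pi X_1/n}.
$$

This is the steepest-descent result of Ref. [13], in the form given in Eq. (A14) of Ref. [12]. There it needed three fitted constants to match the numerical fluid solution. The highest peaks lie at $X_1\lesssim n$, where the full Gamma function is required. Equation (20) also shows that free streaming is not simply an overall factor. The particles released last are the hottest, and $\kappa_1$ therefore enters the argument of the Gamma function.

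For a numerical comparison we take the inputs of Ref. [12]: $m=3$ TeV, $\Delta=160$ MeV, and $\lambda=4$ at $T_{\rm kd}=9.2$ MeV, that is at $x_{\rm kd}=17.4$. We also set $z_{\rm eq}=3400$ and $f_c=0.84$. Equations (14) and (16) give

$$
x_1=15.9,\qquad n=15.0,\qquad \ln\frac{a_{\rm eq}}{a_1}=16.7,\qquad L=15.2,\qquad \kappa_1=1.17\times10^{-3}X_1^2 .
$$

The largest extremum of Eq. (20) is at $X_1\simeq10.5$, or $k\simeq2.2\ {\rm pc}^{-1}$. There $|\Gamma(1+z)|\simeq0.72$ and $|\mathcal T|\simeq2.9$. The power is about eight times that of CDM, in line with the enhancement of order ten found numerically in Ref. [12].

The free-streaming damping is different from theirs. Reference [12] multiplies the density contrast by $e^{-\kappa_G}$, with

$$
\kappa_G=\frac35\,\frac{k^2\tau_{\rm kd}^2T_{\rm kd}}{m}\,\ln^2\frac{\tau_{\rm eq}}{1.05\,\tau_{\rm kd}}
=\frac65\,\frac{x_{\rm kd}}{x_1}\Big(\frac{16.36}{15.24}\Big)^2\kappa_1\simeq1.51\,\kappa_1 .
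$$

For $\omega\ll1$, the exponent in Eq. (20) is instead $(1+\gamma_E/n)\kappa_1\simeq1.04\,\kappa_1$. Including Eq. (15), estimated with the $f_c=1$ coefficients, raises it to about $1.10\,\kappa_1$. The Gaussian prescription therefore overestimates the exponent by a factor of about 1.4.

As a result, the free-streaming wavenumber increases by about 17%, from $3.5\ {\rm pc}^{-1}$ to $4.1\ {\rm pc}^{-1}$. The associated mass, as defined in Ref. [12], decreases from $1.0\times10^{-7}M_\odot$ to about $6\times10^{-8}M_\odot$.

Like the main calculation of Ref. [12], these numbers omit neutrino diffusion and changes in the number of relativistic degrees of freedom. That work estimates such effects at the level of 10%. They change the inputs $\xi(\tau)$, $\psi$ and $\vartheta$, while Eqs. (5) and (17) remain valid.

## VI. Conclusions

We have solved the non-relativistic Boltzmann equations for a set of coannihilating species in phase space, including linear perturbations. The solution is an average of Gaussian propagators over conversion histories. It contains as special cases the temperature equation of Arcadi and Ullio and the known solution for a single elastically scattering species. It also shows how the relaxation rates change when the partner does not fully thermalize, and how late injection makes the distribution non-Maxwellian.

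We have bounded the effect of self-gravity on the free-streaming solution, which fixes the constant in the free-streaming logarithm. For the Wino, these results replace a fluid calculation with imported damping constants by the closed formula (20), and they lower the free-streaming mass by a factor of about 1.6.

The general solution is exact within Eq. (1), whereas the Wino formula is an expansion with a second-order error and assumes a perfect radiation fluid. Momentum-dependent conversions and particles that remain relativistic after injection are outside our treatment.

## Appendix: Evaluation of the remainder

We justify the remainder in Eq. (19). Below, $C$ denotes constants independent of $x_1$ and $L$ for bounded $\omega$ and $\eta$. Equation (18) gives

$$
|j|,\ |D_r|,\ \Big|\frac{\delta b}{b}\Big|\le C,\qquad |h|\le1+\frac X2,\qquad \Big|\frac{dh}{d\xi}\Big|\le X^2,\qquad \Big|\frac{\delta\lambda}{\lambda}\Big|=\Big|\psi+x\frac{\delta T}{T}\Big|\le Cx .
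$$

We start from tight coupling at $x=2$, after which $\lambda$ decreases. The probability of having no later excursion is doubly exponentially small in $x_1$. With the weight $g$, the variable $u=\int_{\xi'}^{\xi}\lambda$ is exponentially distributed with unit mean. At late times $u=s$, and all moments of $x-x_1$ are bounded uniformly in $x_1$. Four terms were dropped from Eq. (17).

*Temperature perturbation.* The term $\kappa'e^{-\kappa'}\delta b/b$ averages to $O(\kappa_1)=O(\omega^2)$.

*Gravitational term.* Since $0\le\kappa''\le\kappa'$, replacing $(1-2\kappa'')e^{-\kappa''}$ by $e^{-\kappa'}$ changes the result by at most

$$
3\kappa'\int_X^\infty\frac{|\sin t|}{t^2}\,dt\le3\kappa'\big[1+\max(0,-\ln X)\big].
$$

This averages to $O(\omega^2+x_1^{-2})$, because $X^2|\ln X|$ is bounded for $X<1$.

*Rate perturbation.* The perturbation of the visibility function is $\delta g=g\,(\delta\lambda/\lambda-\int_{\xi'}^\xi\delta\lambda)$. It integrates to zero and obeys $|\delta g|\le Cx(1+s)g$. The $\delta\lambda$ terms can therefore be written as

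$$
\int d\xi'\,\delta g\,\big(e^{-\kappa'}-e^{-\kappa'(\xi_1)}\big)-\int d\xi'\,g\int_{\xi'}^{\xi}d\xi''\,\delta\lambda\,\big(e^{-\kappa''}-e^{-\kappa'}\big).
$$

In the first integral the bracket is $O(\kappa_1|x-x_1|/x_1)$, so the integral is $O(\kappa_1)$. In the second, the bracket is at most $2\kappa'(\xi''-\xi')/\ell$, and $\int|\delta\lambda|\,(\xi''-\xi')\,d\xi''\le Cs$. That integral is thus $O(\kappa_1/L)$.

*Slip relative to the plasma.* It remains to bound $\epsilon=F-D_r$ at the last excursion. Substituting $F=D_r+\epsilon$ in Eq. (17) gives

$$
\epsilon(\xi)=\int g\,e^{-\kappa'}\epsilon(\xi')\,d\xi'+r(\xi).
$$

If $\kappa'$ and $\kappa''$ are set to zero, the $\delta\lambda$ terms cancel. Using $dD_r/d\xi=h-j$, we then find

$$
r=\Big\langle\int_{\xi'}^{\xi}\big[h(\xi')-h(\xi'')\big]\,d\xi''\Big\rangle,\qquad |r|\le\tfrac12X^2\langle\ell^2\rangle .
$$

Restoring $\kappa'$ and $\kappa''$ adds at most $Ck^2b\,x\,\langle\ell^2(1+\ell)(1+u)\rangle$, and $k^2b\,x=2\eta X^2/(x_1L^2)$.

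For $x\le x_1$, the monotonicity of $\lambda$ gives $\ell\le u/\lambda(\xi)$, so that $|r|\le CX^2/\lambda^2$. For $x>x_1$ we have $\ell\le(x-x_1)/x_1+u/n$, so that $|r|$ is bounded by $\omega^2$ times a fixed polynomial in $x-x_1$.

The iterates of the kernel $g$ sum to $\lambda(\xi')$, the rate of the Poisson process of excursions. Hence

$$
|\epsilon(\xi)|\le|r(\xi)|+\int^{\xi}\lambda\,|r|\,d\xi' .
$$

The part of this integral with $x\le x_1$ is at most

$$
\frac{C\omega^2}{\mathcal C}\int_2^{x_1}\frac{e^x}{x}\,dx=O(\omega^2),
$$

because $\mathcal Ce^{-x_1}=1/(1+x_1)$. The part with $x>x_1$ is also $O(\omega^2)$, since $\lambda$ falls exponentially. Averaging over $g$ gives $\langle|\epsilon|\rangle=O(\omega^2)$.

This establishes Eq. (19). The same estimates give $\sup|F|=O[L(1+X_1)]$, as needed in Eq. (13).

## References

[1] A. M. Green, S. Hofmann and D. J. Schwarz, JCAP **08** (2005) 003.

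[2] A. Loeb and M. Zaldarriaga, Phys. Rev. D **71**, 103520 (2005).

[3] E. Bertschinger, Phys. Rev. D **74**, 063509 (2006), arXiv:astro-ph/0607319.

[4] T. Bringmann and S. Hofmann, JCAP **04** (2007) 016.

[5] D. Inman and K. Kohri, arXiv:2207.14735.

[6] K. Griest and D. Seckel, Phys. Rev. D **43**, 3191 (1991).

[7] T. Moroi and L. Randall, Nucl. Phys. B **570**, 455 (2000).

[8] G. Arcadi and P. Ullio, Phys. Rev. D **84**, 043520 (2011), arXiv:1104.3591.

[9] M. Ibe, A. Kamada and S. Matsumoto, arXiv:1210.0191.

[10] R. T. D'Agnolo, D. Pappadopulo and J. T. Ruderman, Phys. Rev. Lett. **119**, 061102 (2017); M. Garny, J. Heisig, B. Lülf and S. Vogl, Phys. Rev. D **96**, 103521 (2017).

[11] X.-C. Duan, Y.-L. S. Tsai and Z. Wang, arXiv:2604.15006; A. Liu and H.-H. Zhang, arXiv:2610.38531.

[12] S. Ando, A. Kamada, T. Sekiguchi and T. Takahashi, arXiv:1901.09992.

[13] A. Kamada and T. Takahashi, arXiv:1703.02338.

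[14] G. Huang, H. M. Jansen, M. Mandjes, P. Spreij and K. De Turck, Adv. Appl. Probab. **48**, 235 (2016).

[15] P. L. Bhatnagar, E. P. Gross and M. Krook, Phys. Rev. **94**, 511 (1954).

[16] W. Hu and N. Sugiyama, Astrophys. J. **471**, 542 (1996); S. Weinberg, Astrophys. J. **581**, 810 (2002).

[17] I. H. Gilbert, Astrophys. J. **144**, 233 (1966).

[18] M. A. Amin, M. S. Delos and M. Mirbabayi, arXiv:2503.20881.
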